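\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
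\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[Isomorphisms of triality groups]{Isomorphisms of triality groups over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $R$ be a commutative ring with an automorphism $\rho$ of order
dividing three. We determine all abstract isomorphisms between the
elementary adjoint triality groups over such rings, with no assumption
on $2$, on $3$, or on the residue fields. Each is uniquely a product of
four factors: an adjoint conjugation, a special isogeny on a perfect
direct factor of characteristic three, an exceptional factor coming
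from the $E_8$ lattice, and a substitution preserving
$t\mapsto\rho(t)\rho^2(t)$. The substitution need not be multiplicative,
and the exceptional factor changes the addition of the ring.
For the full and simply connected groups we obtain a complete
classification over a class of rings that includes all semilocal rings,
all reduced rings, and all rings without $2$-torsion. The results cover
the Chevalley groups of type $G_2$ and of adjoint type $D_4$ over every
commutative ring.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We determine the isomorphisms between elementary adjoint triality
groups over all commutative rings. The structure that such a group
remembers is the quadratic map $t^\#=\rho(t)\rho^2(t)$. In the presence
of $2$-torsion this map need not determine the multiplication of the
ring. When $\F_2$ is a residue field, the group need not determine the
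addition either.

Over fields the problem is governed by the theorems of Steinberg and
Borel--Tits \cite{Steinberg,BT}. Bunina, Berezovskiy, and Makadiya
\cite{BBM} classified the automorphisms of triality groups over local
rings containing $1/6$, and Bunina and Makadiya \cite{BM} extended this
to all commutative rings containing $1/6$. Gvozdevsky \cite{Gvozdevsky}
proved an isomorphism theorem for isotropic adjoint group schemes,
assuming $1/2$ in the target ring, and $1/6$ in type $G_2$. For triality
his setting is that of a cubic \'etale extension $R/R^\rho$.
Split groups are studied in \cite{Bunina,BV}. Nonstandard automorphisms
were found by Petechuk for $\SL_3$ over rings without $1/2$
\cite{Petechuk}, and they also occur for unitary groups of low rank with
residue field $\F_3$ \cite{BM}.

Here we remove both invertibility assumptions and allow two different
rings. The answer of \cite{BBM,BM} does not persist in this generality,
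and we find all the additional isomorphisms. One family of them
contradicts the standardness statements for adjoint $D_4$ in
\cite{Bunina} and for $G_2$ in \cite{BV}. Example~\ref{ex:nonstandard}
checks this directly over a ring with eight elements.

\subsection{The groups and the four factors}

A \emph{coefficient pair} is a commutative ring $R$ with identity and
an automorphism $\rho$ such that $\rho^3=\id$. We write $\rho$ for the
operator of every pair and put $R_0=R^\rho$. Let $\bG=\bG_Q$ and $\bG_P$
be the adjoint and simply connected Chevalley group schemes of type
$D_4$, and let $\tau$ be the pinned triality. Put
\[
 \delta=\tau\rho,\qquad G_\Lambda(R)=\bG_\Lambda(R)^\delta
 \qquad(\Lambda=Q,P).
\]
The elementary group $E_\Lambda(R)$ is generated by root elements
$y_\gamma(t)$, where $\gamma$ runs over a root system of type $G_2$ and
$t\in R_\gamma$. Here $R_\gamma$ is $R$ if $\gamma$ is short and $R_0$
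if $\gamma$ is long. The simple roots are $a$ (long) and $b$ (short).
Besides conjugation by $G_Q(R)$, three kinds of isomorphism occur.

\smallskip\noindent\emph{Substitutions.}
A \emph{cubic map} of pairs is an additive map $\eta:S\to R$ such that
\[
 \eta(1)=1,\quad \eta(S_0)\subseteq R_0,\quad
 \eta(vt)=\eta(v)\eta(t),\quad \eta(t^\#)=\eta(t)^\#
 \qquad(v\in S_0,\ t\in S).
\]
It is a \emph{cubic isomorphism} if it is bijective and
$\eta(S_0)=R_0$. We show that $y_\gamma(t)\mapsto y_\gamma(\eta(t))$
always defines a homomorphism $\phi_\eta:E_Q(S)\to E_Q(R)$.

\smallskip\noindent\emph{Special isogenies.}
An idempotent $j\in R_0$ is \emph{admissible} if $3j=0$, $\rho$ is
trivial on $jR$, and cubing is bijective on $jR$. The automorphism
$\sigma_j$ is the identity over $(1-j)R$, and over $jR$ it is given by
$y_{\pm a}(t)\mapsto y_{\pm b}(t)$, $y_{\pm b}(t)\mapsto y_{\pm a}(t^3)$.

\smallskip\noindent\emph{Exceptional factors.}
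An element $\eps\in R_0$ is an \emph{admissible nilpotent} if
\[
 \eps^2=0,\qquad \eps(t^2-t)=0\quad(t\in R).
\]
Let $R_\eps$ be the set $R$ with the same multiplication, the same
$\rho$, and the addition
\[
 t\oplus u=t+u+\eps tu.
\]
This is again a coefficient pair, and Section~\ref{subsec:theta}
constructs an isomorphism $\Theta_\eps:E_Q(R_\eps)\to E_Q(R)$, with
$\Theta_0=\id$.

\begin{maintheorem}\label{thm:A}
Let $S$ and $R$ be arbitrary coefficient pairs. Every isomorphism
$\varphi:E_Q(S)\to E_Q(R)$ can be written in exactly one way as
\begin{equation}\label{eq:main}
 \varphi=\Int(g)\circ\sigma_j\circ\Theta_\eps\circ\phi_\eta,
\end{equation}
where $g\in G_Q(R)$, $j$ is an admissible idempotent, $\eps$ is an
admissible nilpotent, and $\eta:S\to R_\eps$ is a cubic isomorphism.
All such quadruples give isomorphisms.
\end{maintheorem}

If $6\in R^\times$, then $j=\eps=0$, and cubic isomorphisms are the
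trace-preserving ring isomorphisms (Lemma~\ref{lem:cubic} and
\cite[\S5.5]{BBM}). For $S=R$ this recovers the answer of \cite{BBM,BM}.

\begin{maintheorem}\label{thm:B}
Let $S$ and $R$ be arbitrary coefficient pairs, and let $F$ be one of
$G_Q$, $E_P$, $G_P$.
\begin{enumerate}
\item An isomorphism $F(S)\to F(R)$ induces an isomorphism
$E_Q(S)\to E_Q(R)$. The induced map determines it, up to a central
automorphism if $F=E_P$ or $G_P$.
\item The map \eqref{eq:main} is induced in this way provided that
$\eta$ is multiplicative and, for $F=E_P$ or $G_P$, that
$\eps(t-\rho(t))=0$ for all $t\in R$.
\item The condition on $\eps$ is always necessary. The condition on
$\eta$ is necessary if $S$ is generated as a ring by $S_0$, its squares,
and its units.
\item If $R$ has no nonzero $z$ with $2z=z^2=0$, then $\eps=0$ and
$\eta$ is multiplicative, so every map \eqref{eq:main} is induced.
\end{enumerate}
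\end{maintheorem}

The generation hypothesis holds for semilocal rings, where every element
differs from a unit by a square. It also holds for $\rho=\id$ and for
$S=A^3$ with the cyclic shift. These two cases give the Chevalley groups
$G_2(A)$ and $\bG(A)$ over every commutative ring $A$. For instance,
$G_2(A')\simeq G_2(A)$ if and only if $A'$ is isomorphic to one of the
rings $A_\eps$. One question is left open: for rings covered by neither
(3) nor (4), we do not decide which nonmultiplicative $\eta$ occur for
the three groups of Theorem~\ref{thm:B}.

\subsection{Deformations of the frame and the proof}

As in \cite{BBM,BM}, we first normalize the image of the \emph{frame}
$(y_\gamma(1))_\gamma$ and then read off the coefficient map. The passage
from local to global data by uniqueness is that of \cite{BM}; see also
\cite{Gvozdevsky}, where the local step is infinitesimal. The
normalization in \cite{BBM} divides by $48$ and by a Jacobian equal to
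$384$. We replace it by three arguments, none of which needs a computer.

First, in residue characteristic other than two the frame is rigid,
and its twist by the special isogeny lifts only to $\F_3$-algebras.
Second, in characteristic two the space of first-order deformations has
dimension one. It is spanned by a class obtained from the Weyl group of
$E_8$. Third, the centralizer of a deformed long root element gives an
obstruction $t^2-t$ on the short root groups. Together with surjectivity,
this forces the deformation parameter to be an admissible nilpotent.

Section~\ref{sec:coordinates} treats centralizers and local structure,
and Section~\ref{sec:factors} constructs the factors.
Section~\ref{sec:frame} studies deformations of the frame.
The main theorems are proved in Section~\ref{sec:classification}, and
Section~\ref{sec:examples} gives examples.

\section{Root coordinates and local structure}\label{sec:coordinates}

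We use the coordinates of \cite[\S2]{BBM}, which are defined for every
pair. Put
\[
 T(t)=t+\rho(t)+\rho^2(t),\qquad N(t)=tt^\#,\qquad
 t\times u=(t+u)^\#-t^\#-u^\#.
\]
Expansion in the three conjugates gives
\begin{equation}\label{eq:identities}
\begin{gathered}
 T(t)=t+t\times1,\qquad T(tu)=T(t)T(u)-T(t\times u),\\
 t^2=t^\#+T(t)t-T(t^\#),\qquad t^2u=T(tu)t-t^\#\times u,\\
 N(t)=T(t)T(t^\#)-T(t^\#)t-T(t)t^\#-t\times t^\#.
\end{gathered}
\end{equation}

\subsection{Root maps}

Number the simple roots of $D_4$ so that $\tau$ fixes $\alpha_2$ and
sends $\alpha_1,\alpha_3,\alpha_4$ to $\alpha_3,\alpha_4,\alpha_1$. Then
\[
 y_{\pm a}(v)=x_{\pm\alpha_2}(v),\qquad
 y_{\pm b}(t)=x_{\pm\alpha_4}(t)x_{\pm\alpha_1}(\rho t)
 x_{\pm\alpha_3}(\rho^2t).
\]
The other positive relative roots are the short roots $c=a+b$, $d=a+2b$
and the long roots $e=a+3b$, $f=2a+3b$. Put $u_\gamma=y_\gamma(1)$ and
$w_\gamma=u_\gamma u_{-\gamma}^{-1}u_\gamma$. The group
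$\cT=\langle w_a,w_b\rangle\le\bG(\Z)$ has order $48$ and is an extension
of $W(G_2)$ by a toral four-group. Conjugation by $w\in\cT$ sends
$y_\gamma(t)$ to $y_{w\gamma}(\pm t)$, with the same sign for $\gamma$
and $-\gamma$. We call this \emph{Weyl transport}. With
$[x,y]=x^{-1}y^{-1}xy$, one has
\begin{align}
 [y_a(v),y_b(t)]&=y_c(vt)y_d(-vt^\#)y_e(vN(t))y_f(v^2N(t)),\label{eq:ab}\\
 [y_a(v),y_e(v')]&=y_f(vv'),\label{eq:ae}\\
 [y_c(t),y_b(u)]&=y_d(-t\times u)y_e(T(tu^\#))y_f(T(ut^\#)),\label{eq:cb}\\
 [y_d(t),y_b(u)]&=y_e(-T(tu)),\qquad [y_c(t),y_d(u)]=y_f(T(tu)).\label{eq:cd}
\end{align}
All other pairs of positive root groups commute, and Weyl transport
gives the relation for any two nonopposite roots.

For a ring $A$, the \emph{split pair} $A^3$ with the cyclic shift has
$G_\Lambda(A^3)=\bG_\Lambda(A)$. The formulas therefore apply in $\bG(A)$
with short parameters $\bt\in A^3$. We write
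$y_b(\bt)=\prod_{i=1,3,4}x_{\alpha_i}(t_i)$. Let $\bU_\gamma$ be the
resulting subgroup scheme of dimension one or three. Let $\bT$ be the
pinned torus and $\bU,\bU^-$ the two maximal unipotent subgroups. The
fixed scheme $\bG_2=\bG_Q^\tau\simeq\bG_P^\tau$ is the Chevalley group
scheme of type $G_2$ \cite{ALRR}.

Let $\Gamma\le\bG_2(\Z)$ be generated by all $u_\gamma$, and let
$\Gamma_l$ be generated by those with $\gamma$ long. The group $\Gamma_l$
is perfect by \eqref{eq:ae}. We write $\iota$ for the natural map from
$\Gamma$ to any $\bG(A)$ or $E_Q(R)$.

The Lie ring $\g=\operatorname{Lie}\bG$ has a basis consisting of root
vectors $X_r$ and fundamental coweights $\varpi_1,\dots,\varpi_4$. Coroots
are written $H_r$, and a long relative root is identified with the
absolute root above it. In the vector representation, with basis
$\be_{\pm1},\dots,\be_{\pm4}$, one has $x_r(t)=1+tX_r$, $X_{-r}=X_r^t$, and
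\[
 X_{\alpha_i}=E_{i,i+1}-E_{-i-1,-i}\ \ (i\le3),\qquad
 X_{\alpha_4}=E_{3,-4}-E_{4,-3},\qquad X_f=E_{1,-2}-E_{2,-1}.
\]

The congruence subgroups satisfy
\begin{equation}\label{eq:congruence}
 [\bG(A,I),\bG(A,I')]\subseteq\bG(A,II'),\qquad
 \bG(A,I)=1+\g\otimes I\quad\text{if }I^2=0.
\end{equation}
The \emph{level} of a subset of $\bG(A)$ is the least ideal modulo which
its elements are trivial. A finite subset has finitely generated level.

\subsection{Centralizers}

For a long root $\gamma$, let $\Sigma_\gamma$ be the set of roots at
angle at most $\pi/2$ from $\gamma$. For a short root $\gamma$, let it
consist of $\gamma$ and the long roots at such an angle. Thus
\[
 \Sigma_f=\{\pm b,a,c,d,e,f\},\qquad \Sigma_d=\{\pm a,d,e,f\}.
\]
Write $C(\Sigma)$ for the centralizer in $\bG(A)$ of the $u_\beta$,
$\beta\in\Sigma$. Let $\bT_0\subset\bT$ be the common kernel of the long
roots. When $2$ is invertible, the next lemma is close to
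\cite[Lemma~4.1]{BBM}.

\begin{lemma}[Centralizers]\label{lem:centralizers}
Let $A$ be any commutative ring.
\begin{enumerate}
\item An element of $\bG(A)$ that commutes with $u_\gamma$ for all long
$\gamma$, or fixes $X_\gamma$ for all long $\gamma$, lies in $\bT(A)$.
\item One has $C(\Sigma_\gamma)=\bU_\gamma(A)$ for every $\gamma$, and
$C(\Sigma_\gamma\setminus\{\gamma\})=\bT_0(A)\bU_\gamma(A)$ for short
$\gamma$. In particular, $\iota(\Gamma)$ has trivial centralizer.
\item If $2\in A^\times$, then $C(\{\pm b,c,d,f\})=\bU_f(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For long $\gamma$, let $\bP_\gamma$ be the parabolic subgroup defined by
$\gamma^\vee$, and put $\bL_\gamma=\bP_\gamma\cap\bP_{-\gamma}$.
Suppose that $g$ commutes with $u_f$ or fixes $X_f$. Locally on $\Spec A$,
it is represented by a similitude $M$, and
$MX_fM^{-1}=\lambda X_f+\lambda'$ with $\lambda$ a unit. The $3\times3$
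minors on the left vanish. On the right, the minor with rows $1,2,3$ and
columns $-1,-2,3$ is $\lambda^2\lambda'$. Hence $\lambda'=0$, and $M$
preserves the image $\langle\be_1,\be_2\rangle$ of $X_f$. This means
$g\in\bP_f(A)$. The same holds for every long root by Weyl transport.
The dynamic description of parabolic subgroups \cite[\S4.1]{Conrad} gives
\[
 \bL_a\cap\bL_f=\bT,\qquad \bL_a\cap\bP_f=\bT\bU_d,\qquad
 \bP_a\cap\bP_e=\bT\bU_c\bU_d\bU_f.
\]
The first equality proves (1). The second proves (2) for $d$, because
the long roots and the three absolute roots above $d$ generate $Q$.

Let $g\in C(\Sigma_f)$, and write $g=hy_c(\bt)y_d(\bt')y_f(v)$.
Commutation with $u_a$ gives $\alpha_2(h)=1$. Commutation with $u_b$,
read in the quotient $\bL_f$ of $\bP_f$, gives $\alpha_i(h)=1$ for the
other $i$. So $h=1$. Commutation with $u_d$ and $u_b$ now gives
$T(\bt)=0$ and $\bt\times1=0$, whence $\bt=0$ by \eqref{eq:identities}.
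Since $g$ commutes with $w_b$, which exchanges $c$ and $d$, also
$\bt'=0$. This proves (2).

In (3), $g$ lies in $\bP_f(A)$ and commutes with $w_b^2=f^\vee(-1)$. So
$g=ly_f(v)$ with $l\in\bL_f(A)$. Consider the image of $l$ in
$\bL_f/f^\vee(\mathbb G_m)=\operatorname{PGL}_2^3$. Each component
commutes with both elementary unipotent matrices. By taking traces, its
local lifts to $\GL_2$ do so too, and are therefore scalar. Thus
$l=f^\vee(r)$, and commutation with $u_d$ gives $r=1$.
\end{proof}

\subsection{Residue groups and normality}\label{subsec:local}

Let $\n$ be a maximal ideal of a pair $R$. Put
\[
 k=R/\n,\qquad k_0=R_0/(\n\cap R_0),\qquad
 J(\n)=\n\cap\rho\n\cap\rho^2\n,\qquad R_{(\n)}=(R_0\setminus\n)^{-1}R.
\]
The ring $R$ is integral over $R_0$, and the primes above $\n\cap R_0$
form one orbit. So $R_{(\n)}$ is semilocal, with maximal ideals given by
the conjugates of $\n$. Its fixed ring is the localization of $R_0$.
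Let $\pi_\n:G_Q(R)\to\bG(k)$ be reduction, and put
$\bar E_\n=\pi_\n(E_Q(R))$. There are three cases.
\begin{enumerate}
\item[(i)] If $\rho\n\ne\n$, then $R/J(\n)$ is the split pair $k^3$ and
$\bar E_\n=D_4(k)$.
\item[(ii)] If $\rho\n=\n$ and $\rho$ acts nontrivially on $k$, then
$\bar E_\n={}^3D_4(k/k_0)$.
\item[(iii)] Otherwise $k_0$ contains $3k$ and all cubes. Either $k_0=k$
and $\bar E_\n=G_2(k)$, or $k$ is imperfect of characteristic three and
$\bar E_\n$ is the mixed group $G_2(k_0,k)$.
\end{enumerate}
In (i) and (ii) the trace of $R/J(\n)$ maps onto its fixed field, so all
long parameters lift. In every case $\bar E_\n$ is centerless by
Lemma~\ref{lem:centralizers}. It is simple unless it is $G_2(2)$; see
\cite[Theorems~5 and~34]{Steinberg}, and \cite[(37.3)]{TW} for the mixed
groups. The group $G_2(2)$ is the automorphism group of its simple
derived subgroup, which has index two \cite{Atlas}. Put
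$L_\n=[\bar E_\n,\bar E_\n]$.

\begin{lemma}[Local factorization]\label{lem:local}
One has
$G_\Lambda(R_{(\n)})=E_\Lambda(R_{(\n)})\bT_\Lambda(R_{(\n)})^\delta$ and
$G_P(R_{(\n)})=E_P(R_{(\n)})$. The simple group $L_\n$ is normal in
$\pi_\n(G_Q(R))$ with solvable quotient. It lies in every nontrivial
subgroup of $\pi_\n(G_Q(R))$ normalized by $\bar E_\n$.
\end{lemma}

\begin{proof}
The residue of $g\in G_\Lambda(R_{(\n)})$ lies in a Bruhat cell, which is
$\tau$-stable in cases (ii) and (iii). In all cases the corresponding
Weyl element has an elementary representative $w$. Then $w^{-1}g$ lies in
the open cell $\bU^-\bT_\Lambda\bU$ at $\n$. Being $\delta$-fixed, it does
so at the conjugates of $\n$, hence over $R_{(\n)}$. Its three factors are
unique, so they are $\delta$-fixed. This gives the factorization.

Over any pair, $\bT_P(R)^\delta$ is generated by the elementary elements
\begin{equation}\label{eq:h}
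 h_\gamma(r)=y_\gamma(r)y_{-\gamma}(-r^{-1})y_\gamma(r)w_\gamma^{-1}
 \qquad(\gamma=a,b,\ r\in R_\gamma^\times),
\end{equation}
because the simple coroots are a basis of its cocharacter lattice.
The fixed torus normalizes the root groups, so $\bar E_\n$ is normal in
$\pi_\n(G_Q(R))$ with abelian quotient. The centralizer of $L_\n$ there is
trivial, by Lemma~\ref{lem:centralizers} and the remark on $G_2(2)$.
Hence $[M,L_\n]=L_\n$ for every nontrivial subgroup $M$.
\end{proof}

We shall twice use \emph{dilation}. A substitution $\xi\mapsto s\xi$,
with suitable $s\in R_0\setminus\n$, clears the denominators of a
polynomial over $R_{(\n)}$ divisible by $\xi$. Such a substitution also
makes two points over $R[\xi]$ equal, if they agree at $\xi=0$ and over
$R_{(\n)}[\xi]$. The next proof is the usual localization argument;
compare \cite{Taddei}.

\begin{proposition}[Normality]\label{prop:normal}
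The adjoint action of $G_Q(R)$ preserves $E_\Lambda(R)$.
\end{proposition}

\begin{proof}
Fix $g\in G_Q(R)$, a root $\gamma$, and $t\in R_\gamma$. The set of
$v\in R_0$ with ${}^gy_\gamma(vR_0t)\subseteq E_\Lambda(R)$ is an ideal.
We show that it lies in no $\n$.

Over $R_{(\n)}[\xi,\xi']$, let $E_n$ be generated by the root elements
with parameter divisible by $\xi^n$. Take $v=\xi^n$ in \eqref{eq:ab} and
\eqref{eq:ae}. By Weyl transport, a generator of $E_{2n}$ at a root
$\beta$ is a product of generators of $E_n$ at other roots. Hence every
root element conjugates $E_{2n}$ into $E_n$. By Lemma~\ref{lem:local},
${}^gE_n\subseteq E_1$ for some $n$. Write ${}^gy_\gamma(\xi^n\xi't)$ as
a word in the generators of $E_1$. After dilation by some $s$, this is an
identity over $R[\xi,\xi']$. Setting $\xi=1$ shows that $s^n$ lies in the
ideal.
\end{proof}

\section{Coefficient actions and exceptional isomorphisms}\label{sec:factors}

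We construct the factors in \eqref{eq:main}. Together with
Proposition~\ref{prop:normal}, this proves the last sentence of
Theorem~\ref{thm:A}.

\subsection{Cubic maps}

\begin{lemma}\label{lem:cubic}
A cubic map $\eta$ preserves $t\times u$, $T(t)$, $T(tu)$, $t^2u$, $N(t)$,
and inverses of units. Every defect $z=\eta(tu)-\eta(t)\eta(u)$ satisfies
$2z=z^2=0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:identities} and
$r^{-1}=N(r)^{-1}r^\#$. Polarizing $\eta(t^2)=\eta(t)^2$ gives $2z=0$.
Then $\eta(tu)^2=\eta(t^2u^2)=\eta(t)^2\eta(u)^2$ gives $z^2=0$.
\end{proof}

The substitutions of \cite{BBM} are built from centrality of a graded
cover. We use the action on a graded Lie ring instead. Groups attached to
cubic norm pairs are constructed from such actions in \cite{DMW}.

\begin{theorem}[Substitution and recovery]\label{thm:coefficient}
Every cubic map $\eta:S\to R$ induces a homomorphism
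$\phi_\eta:E_Q(S)\to E_Q(R)$. Every homomorphism $\Psi:E_Q(S)\to G_Q(R)$
with $\Psi\iota=\iota$ equals $\phi_\eta$ for a unique cubic map $\eta$.
\end{theorem}

\begin{proof}
Let $\Psi$ be given. By Lemma~\ref{lem:centralizers}, it sends
$y_\gamma(S_\gamma)$ into $\bU_\gamma(R)^\delta=y_\gamma(R_\gamma)$. Weyl
transport leaves one additive map $\eta$ for the short roots and one,
$\eta_0$, for the long roots. Both send $1$ to $1$. The $c$- and
$d$-coordinates in \eqref{eq:ab} give $\eta(vt)=\eta_0(v)\eta(t)$ and
$\eta(t^\#)=\eta(t)^\#$. So $\eta_0=\eta|_{S_0}$ and $\eta$ is cubic.

Now let $\eta$ be given. Let $\Delta\le E_Q(S)\times E_Q(R)$ be generated
by the pairs $\tilde y_\gamma(t)=(y_\gamma(t),y_\gamma(\eta t))$. We must
show that $(1,g)\in\Delta$ implies $g=1$. Define $X_\gamma(t)$ by
$y_\gamma(\xi t)=1+\xi X_\gamma(t)$, where $\xi^2=0$, and put
\[
 M_\gamma=\{(X_\gamma(t),X_\gamma(\eta t)):t\in S_\gamma\}
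 \subset\g_S\times\g_R,\qquad M_0=\sum_\gamma[M_\gamma,M_{-\gamma}].
\]
The map $\eta$ remains cubic after tensoring with
$\Z[\xi,\xi']/(\xi^2,\xi'^2)$, so it respects
\eqref{eq:ab}--\eqref{eq:cd} there. Hence, for $\beta\ne-\gamma$,
\[
 [M_\gamma,M_\beta]\subseteq M_{\gamma+\beta},\qquad
 \operatorname{Ad}(\tilde y_\gamma(t))M_\beta\subseteq
 \textstyle\sum_{\alpha\ne0}M_\alpha,
\]
where $M_{\gamma+\beta}=0$ if $\gamma+\beta$ is not a root. Moreover,
\eqref{eq:ab} and \eqref{eq:ae} express each $M_\gamma$ as
$[M_\alpha,M_\beta]$ with $\alpha,\beta\ne\pm\gamma$.

By the Jacobi identity, $[M_\gamma,M_{-\gamma}]$ preserves $M_\beta$ for
$\beta\ne\pm\gamma$, and therefore for every $\beta$. Thus
$M=M_0\oplus\bigoplus M_\gamma$ is a Lie ring. For any $\gamma$, it is
generated by the $M_\beta$ with $\beta\ne-\gamma$. So it is stable under
$\Delta$.

The first projection is injective on $M$. This is clear on each
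$M_\gamma$. If $(0,Z)\in M_0$, then $Z$ is a Cartan element commuting with
$X_a(1)$ and $X_b(1)$. All four simple roots vanish on $Z$, so $Z=0$.
It follows that $(1,g)\in\Delta$ acts trivially on $M$, and $g$ fixes every
$X_\gamma(1)$. By Lemma~\ref{lem:centralizers}, $g\in\bT(R)$. The simple
roots are trivial on it, so $g=1$.
\end{proof}

\subsection{The special isogeny}

Over $\F_3$, the group $\bG_2$ has an endomorphism $\sigma$ with
$\sigma(y_{\pm a}(t))=y_{\pm b}(t)$ and
$\sigma(y_{\pm b}(t))=y_{\pm a}(t^3)$, whose square is the Frobenius map
\cite[\S10]{Steinberg}. One has $\sigma(u_\gamma)=u_{\gamma^*}^{\pm1}$,
where $*$ commutes with negation and exchanges $a\leftrightarrow b$,
$c\leftrightarrow e$, $d\leftrightarrow f$. If $j$ is admissible, then
$G_\Lambda(jR)=\bG_2(jR)$, and $\sigma$ is bijective on this group and on
its elementary subgroup. This defines $\sigma_j$ on all four groups.

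\subsection{The exceptional factor}\label{subsec:theta}

The splitting below reflects the existence of compact forms of $D_4$ and
$G_2$ over $\Z$ \cite{Gross}. Sections of this kind are studied in
\cite{Vasiu}.

\begin{lemma}[A section]\label{lem:section}
The map $\bG(\Z/4)\to\bG(\F_2)$ has a homomorphic section $s$ commuting
with $\tau$.
\end{lemma}

\begin{proof}
The quadratic form of the $E_8$ lattice is split modulo $2$, hence modulo
$4$. The rotation subgroup $W^+$ of $W(E_8)$ therefore gives a homomorphism
$W^+/\{\pm1\}\to\bG(\Z/4)$. Its reduction is the classical isomorphism
onto $\Omega_8^+(2)=\bG(\F_2)$ \cite[Ch.~VI, \S4, Exercise~1]{Bourbaki}.

Thus the abelian $2$-group $V=\g_{\F_2}$ has a complement in $\bG(\Z/4)$.
This subgroup has odd index in $\bG(\Z/4)\rtimes\langle\tau\rangle$, so $V$
has a complement in the larger group by Gasch\"utz's theorem. By Sylow's
theorem in $V\langle\tau\rangle$, some conjugate of that complement
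contains $\tau$. Intersect it with $\bG(\Z/4)$.
\end{proof}

Fix $s$, and define a $\tau$-equivariant cocycle
$\theta_0:\bG(\Z/4)\to\g_{\F_2}$ by $s(\bar x)=(1+2\theta_0(x))x$. We also
regard it as a cocycle on $\Gamma$. Since $s(1)=1$,
\begin{equation}\label{eq:square}
 \theta_0(u_f^2)=X_f.
\end{equation}
Let $\g'\subset\g_{\F_2}$ be spanned by the root vectors and coroots. Its
Cartan part has the $\tau$-fixed basis
\[
 H_a=\varpi_1+\varpi_3+\varpi_4,\qquad
 H_f=\varpi_2=H_{\alpha_1}=H_{\alpha_3}=H_{\alpha_4}.
\]
The group $\bG(\F_2)$ is generated by root elements, so it acts trivially
on $\g_{\F_2}/\g'$. Hence any cocycle sends commutators into $\g'$. In
particular, $\theta_0(x_r(1))\in\g'$ for all absolute roots $r$.

\begin{proposition}[The exceptional factor]\label{prop:theta}
Let $\eps$ be an admissible nilpotent. Then $R_\eps$ is a coefficient
pair, and there is an isomorphism $\Theta_\eps:G_Q(R_\eps)\to G_Q(R)$
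mapping $E_Q(R_\eps)$ onto $E_Q(R)$, such that
\begin{equation}\label{eq:theta}
 \Theta_\eps(\iota x)=(1+\eps\theta_0(x))x\quad(x\in\Gamma),\qquad
 \Theta_\eps(y_\gamma(t))\in(1+\g'\otimes\eps R)\,y_\gamma(t).
\end{equation}
If $\eps(t-\rho t)=0$ for all $t$, then $\Theta_\eps$ lifts to
isomorphisms of the groups $G_P$ and $E_P$.
\end{proposition}

\begin{proof}
Taking $t=-1$ gives $2\eps=0$. The ring $B=R/\Ann(\eps)$ is Boolean, so it
is the ring of locally constant functions $\Spec B\to\F_2$. Let $W$ be the
ring of locally constant functions $\Spec B\to\Z/4$. For $t\in R$, let
$[t]\in W$ be the idempotent lift of its class. Then
$[t]+[u]=[t+u]+2[tu]$. Put $\tilde R=R\times_BW$, with projections $p$ to
$R$ and $q$ to $W$. Its elements are the pairs $(t,[t]+2\beta)$ with
$\beta\in B$. The surjection
\[
 p':\tilde R\to R_\eps,\qquad p'(t,[t]+2\beta)=t+\eps\beta,
\]
respects sums, products, and $\rho$. Hence $R_\eps$ is a coefficient pair.
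Moreover, $(p',q)$ identifies $\tilde R$ with $R_\eps\times_BW$.

Apply $s$ pointwise to obtain a section $s:\bG(B)\to\bG(W)$. The functor
$\bG$ preserves fiber products. So $p$ and $p'$ map the group
\[
 \tilde G=\{x\in\bG(\tilde R):q(x)\in s(\bG(B))\}
\]
isomorphically onto $\bG(R)$ and $\bG(R_\eps)$. Put
$\Theta_\eps=p\circ p'^{-1}$. This map commutes with $\delta$, and it is
the identity on $1+\g\otimes\eps R$. Any $x\in\bG(\tilde R)$ is moved into
$\tilde G$ by the factor $(1,1+2\theta_0(qx))$, so
\[
 \Theta_\eps(p'x)=(1+\eps\theta_0(qx))\,px.
\]
Taking $x\in\Gamma$ and $x=y_\gamma((t,[t]))$ gives \eqref{eq:theta}.

The $\delta$-fixed elements of $1+\g'\otimes\eps R$ are elementary over
both rings. Indeed, they are products of root elements and of elements
$h_a(1+v)h_f(1+v')$ as in \eqref{eq:h}, with $v,v'\in R_0\cap\eps R$.
With \eqref{eq:theta}, this gives $\Theta_\eps(E_Q(R_\eps))=E_Q(R)$.

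Under the last hypothesis, $\rho$ is trivial on $B$ and $W$. So
$G_P(B)=\bG_2(B)$, and $s$ maps this group into $\bG_2(W)=G_P(W)$. The same
construction then applies to $G_P$. It respects $E_P$, since the
$\delta$-fixed elements of $\bG_P(R,\eps R)$ lie in the open cell and are
elementary by \eqref{eq:h}.
\end{proof}

\section{Deformations of the constant frame}\label{sec:frame}

In this section $A$ is a commutative ring, and we study homomorphisms
$\psi:\Gamma\to\bG(A)$.

\begin{definition}[Normalizable frame]
Let $j\in A$ be an idempotent with $3j=0$, and let $2\eps=\eps^2=0$. Then
$j\eps=0$. Define $\iota_{\eps,j}(x)$ to be $(1+\eps\theta_0(x))x$ over
$(1-j)A$ and $\sigma(x)$ over $jA$. We call $\psi$ \emph{normalizable} if
$\psi=\Int(g)\circ\iota_{\eps,j}$ for some such $\eps,j$ and some
$g\in\bG(A)$.
\end{definition}

\subsection{Descent and reduction to first order}

\begin{proposition}[Descent]\label{prop:descent}
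The triple $(g,\eps,j)$ is determined by $\psi$. Suppose that, for every
maximal ideal $\n$, the map $\psi$ is normalizable over some faithfully
flat extension of $A_\n$. Then it is normalizable over $A$. If moreover
$A$ is a pair and $\psi(\Gamma)\subseteq G_Q(A)$, then $g\in G_Q(A)$ and
$\eps,j\in A_0$.
\end{proposition}

\begin{proof}
Over a residue field, the centralizer of the $\psi(u_\beta)$,
$\beta\in\Sigma_d$, has dimension three if $j=0$ and one if $j=1$, by
Lemma~\ref{lem:centralizers}. This determines $j$. Over $jA$, the same
lemma determines $g$.

Suppose next that $\Int(g)\iota_{\eps,0}=\iota_{\eps',0}$. Then $g$ is
trivial modulo $(\eps,\eps')$. By \eqref{eq:square}, it conjugates
$y_f(2+\eps)$ to $y_f(2+\eps')$. So \eqref{eq:congruence} gives
$\eps-\eps'\in\eps\eps'A$. Multiplication by $\eps$ gives $\eps\eps'=0$,
and hence $\eps=\eps'$. Now $g$ commutes with $1+\eps\theta_0(x)$, so it
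centralizes $\iota(\Gamma)$, and $g=1$.

Homomorphisms $\Gamma\to\bG$ form an affine scheme, and so do the triples.
We have shown that the map from triples to homomorphisms is a
monomorphism. Let $\Spec A^\dagger\to\Spec A$ be its pullback along $\psi$.
A monomorphism with a section is an isomorphism. So $\psi$ is normalizable
over an $A$-algebra $A'$ exactly when $A'\to A'\otimes_AA^\dagger$ is
bijective. This property is local and descends along faithfully flat maps.
Finally, $(\delta g,\rho\eps,\rho j)$ is a triple for $\delta\psi$, so the
last assertion follows from uniqueness.
\end{proof}

\begin{lemma}[First-order reduction]\label{lem:slice}
Let $(A,\m,k)$ be a Henselian local ring, $D$ a finitely generated group,
and $\psi,\psi_0:D\to\bG(A)$ homomorphisms that agree modulo $\m$. Let
$\theta_1,\dots,\theta_m$ be cocycles representing a basis of
$H^1(D,\g_k)$. After conjugation of $\psi$ by an element of $\bG(A,\m)$,
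there is an ideal $I=(x_1,\dots,x_m)\subseteq\m$ such that
\[
 \psi\equiv\Bigl(1+\sum x_i\theta_i\Bigr)\psi_0\pmod{I\m}.
\]
In particular, $\psi$ is conjugate to $\psi_0$ if $m=0$.
\end{lemma}

\begin{proof}
Choose generators $d_1,\dots,d_n$, and embed the cocycles in $\g_k^n$ by
evaluation. Choose a linear map $\ell:\g_A^n\to A^r$ whose reduction kills
the $\theta_i$ and is bijective on the coboundaries. The coordinates of
the open cell give a morphism $\kappa$ from that cell to $\g$, with
$\kappa(1)=0$ and with identity differential. Consider the $r$ equations
\[
 \ell\bigl((\kappa(g\psi(d_i)g^{-1}\psi_0(d_i)^{-1}))_i\bigr)=0.
\]
They hold at $g=1$ over $k$, and their differential there is surjective.
By Hensel's lemma they have a solution in $\bG(A,\m)$. Conjugate $\psi$ by
it, and let $I$ be the level of the elements $\psi(d_i)\psi_0(d_i)^{-1}$.
Modulo $I\m$, these elements define a cocycle with values in
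$\g_k\otimes I/I\m$. It is killed by $\ell$, so it equals
$\sum\theta_i\otimes x_i$ for some $x_i\in I$. The $x_i$ generate $I$ by
Nakayama's lemma.
\end{proof}

\subsection{Residue characteristic different from two}

\begin{proposition}[Rigidity]\label{prop:odd}
Let $(A,\m,k)$ be a Henselian local ring with $2\in A^\times$. If $\psi$
reduces to $\iota$, then it is conjugate to $\iota$. If
$\operatorname{char}k=3$ and $\psi$ reduces to $\sigma\iota$, then $3=0$ in
$A$ and $\psi$ is conjugate to $\sigma\iota$.
\end{proposition}

\begin{proof}
The preimage of $\{\pm1\}$ in $\cT$ is a normal subgroup of order eight.
It fixes no nonzero vector of $\g_k$: its toral part fixes only the Cartan
subalgebra, and the other elements negate that subalgebra. Hence
$H^1(\cT,\g_k)=0$. The group $\cT$ embeds in $\bG_2(\F_3)$, and $\sigma$
induces its automorphism $w_a\leftrightarrow w_b$. By
Lemma~\ref{lem:slice}, we may assume that $\psi|_\cT$ is the natural map
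in the first case, and its composite with this automorphism in the second.

Put $z_\gamma=\psi(u_\gamma)$ in the first case. In the second, put
$z_\gamma=\psi(u_{\gamma^*})^{\pm1}$, with the sign chosen so that
$z_\gamma\equiv u_\gamma\pmod\m$. In both cases $\cT$ permutes the
$z_\gamma^{\pm1}$ as it permutes the $u_\gamma^{\pm1}$, and
$z_\gamma z_{-\gamma}^{-1}z_\gamma=w_\gamma$. Also, $z_\gamma$ and $z_\beta$
commute if the angle between the roots is $\pi/6$ or $\pi/2$.

We claim that $z_\gamma=u_\gamma$ for all $\gamma$. Let $I$ be the level of
the elements $z_\gamma u_\gamma^{-1}$. By Nakayama's lemma we may pass to
$A/I\m$ and write $z_\gamma=(1+Z_\gamma)u_\gamma$, with
$Z_\gamma\in\g_k\otimes I$.

\smallskip\noindent\emph{A rank-one criterion.}
We show that $Z_\gamma=0$ as soon as its component at $-\gamma$ is zero.
Let $\beta\perp\gamma$, and let $\mathfrak s_\gamma$ be the sum of the one
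or three copies of $\mathfrak{sl}_2$ above $\pm\gamma$. The fixed space of
$w_\gamma^2$ is $\mathfrak s_\gamma\oplus\mathfrak s_\beta$, and so is that
of $w_\beta^2$. Hence $Z_\gamma$ and $Z_{\pm\beta}$ lie in this space,
tensored with $I$. Commutation gives
\[
 (u_{\pm\beta}-1)Z_\gamma=(u_\gamma-1)Z_{\pm\beta}.
\]
The two sides lie in different summands, so both vanish. No nonzero vector
of $\mathfrak s_\beta$ is fixed by both $u_{\pm\beta}$. Thus
$Z_\gamma\in\mathfrak s_\gamma\otimes I$.

If the component at $-\gamma$ is zero, then $z_\gamma=hy_\gamma(\bt)$ with
$h\in\bT(A,I)$. A toral element of $\cT$ inverts $z_\gamma$, so $h^2=1$ and
$h=1$. Since $z_{-\gamma}^{-1}=w_\gamma z_\gamma w_\gamma^{-1}$, we get
$y_\gamma(\bt)y_{-\gamma}(-\bt)y_\gamma(\bt)=w_\gamma$. This identity also
holds in the product of the groups $\SL_2$, whose Lie algebra embeds in
$\g_k$. The lower left entries give $\bt=1$.

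\smallskip\noindent\emph{Long roots.}
On the group $(1+\g_k\otimes I)\bU(A)$, let $\chi((1+Z)u)\in I$ be the
coefficient of $X_{-f}$ in $Z$. As $-f$ is the lowest root, $\chi$ is a
well-defined homomorphism. Its domain contains $z_\gamma$ for all positive
$\gamma$. In the first case $z_f=[z_a,z_e]$, so $\chi(z_f)=0$. In the
second, apply $\chi\psi$ to $[u_c,u_b]=u_d^{-2}u_e^3u_f^3$. Since $3I=0$
and $\psi(u_d)=z_f^{\pm1}$, again $\chi(z_f)=0$. The criterion and Weyl
transport give $z_\gamma=u_\gamma$ for all long $\gamma$.

\smallskip\noindent\emph{Short roots.}
Now $z_d$ commutes with $u_{\pm a},u_e,u_f$. By
Lemma~\ref{lem:centralizers} it lies in $\bT\bU_d$, and the criterion
applies again. This proves the claim.

Return to the original ring $A$. In the second case, applying $\psi$ to
$[u_c,u_d]=u_f^3$ gives $1=[u_e^{\pm1},u_f^{\pm1}]=u_d^{\pm3}$. So $3=0$.
\end{proof}

\subsection{Residue characteristic two}

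Write $V=\g_{\F_2}$, and grade it by $f^\vee$ as
$V_{-2}\oplus\dots\oplus V_2$. Then
\[
 (u_f-1)V=\F_2H_f\oplus V_1\oplus V_2,\qquad
 \bar V:=V/(u_f-1)V=V_{-2}\oplus V_{-1}\oplus\mathfrak l,
\]
where $\mathfrak l$ has basis $X_{\alpha_i},\varpi_i,X_{-\alpha_i}$,
$i=1,3,4$. The coroots $H_{\alpha_i}$ vanish in $\mathfrak l$. Hence, for
$Z=\sum_i(p_iX_{\alpha_i}+\lambda_i\varpi_i+q_iX_{-\alpha_i})$,
\begin{equation}\label{eq:action}
 (y_b(\bt)-1)Z=\sum_i(\lambda_it_i+q_it_i^2)X_{\alpha_i}.
\end{equation}
Put $\omega=H_a+\sum_i(X_{\alpha_i}+X_{-\alpha_i})\in\mathfrak l$. All nine
of its coordinates equal one.

\begin{proposition}[The tangent space]\label{prop:H1}
The space $H^1(\Gamma,V)$ is one-dimensional and is spanned by $\theta_0$.
The class of $\theta_0(u_f)$ in $\bar V$ is $\omega$.
\end{proposition}

\begin{proof}
For a cocycle $\theta$, the class $Z\in\bar V$ of $\theta(u_f)$ depends
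only on the cohomology class of $\theta$. We show that $Z\in\F_2\omega$,
and that $Z=0$ only for coboundaries. This suffices, since $u_f^2$ acts
trivially on $V$, and so $\theta_0$ is not a coboundary by
\eqref{eq:square}.

\smallskip\noindent\emph{The value of $Z$.}
If $x$ commutes with $u_f$, then $(x-1)\theta(u_f)=(u_f-1)\theta(x)$. So
$Z$ is fixed by $u_a,u_e,u_{\pm b}$. As $[X_a,X_{-f}]\ne0$, it has no
component in $V_{-2}$. The space $V_{-1}$ has relative weights
$-a,-c,-d,-e$. The operator $\operatorname{ad}X_a$ sends $X_{-a}$ to
$H_a\ne0$ in $\mathfrak l$, and maps the weight space at $-c$ bijectively
onto that at $-b$. Thus $Z$ has no components at $-a,-c$. The same argument
with $X_e$ removes those at $-e,-d$. So $Z\in\mathfrak l$.
Formula~\eqref{eq:action} and its analog for $-b$ give
$p_i=\lambda_i=q_i$. Finally, $u_f$ is a commutator, so
$\theta(u_f)\in\g'$. This forces $\lambda_1=\lambda_3=\lambda_4$.

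\smallskip\noindent\emph{Long roots.}
Suppose that $Z=0$. Then $\theta$ restricts to a coboundary on
$\langle u_f\rangle$ and on its conjugates. So
$\theta(u_\gamma)\in(u_\gamma-1)V$ and $\theta(u_\gamma^2)=0$ for all long
$\gamma$. Over a finite field, additivity and the commutator relations
present the simply connected Chevalley groups of rank at least two
\cite[Theorem~9]{Steinberg}. Hence $\theta|_{\Gamma_l}$ factors through
$\SL_3(\F_2)$.

As a module for this group, $V$ is the direct sum of $\mathfrak{sl}_3$, two
trivial modules, three natural modules, and three dual natural modules.
The first is the Steinberg module, which is projective. The trivial
modules have no first cohomology, because the group is perfect. On a
natural module with basis $v_1,v_2,v_3$, the transvections satisfy
$\theta(u_{ij})=\lambda_{ij}v_i$. The relation $[u_{ij},u_{jk}]=u_{ik}$
gives $\lambda_{ik}=\lambda_{jk}=:\lambda_k$. So this component is the
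coboundary of $\sum\lambda_kv_k$. The dual modules are treated in the same
way. We may therefore assume that $\theta|_{\Gamma_l}=0$.

\smallskip\noindent\emph{Short roots.}
Put $\psi=(1+\xi\theta)\iota$ over $\F_2[\xi]/(\xi^2)$. For short $\gamma$,
Lemma~\ref{lem:centralizers} gives $\psi(u_\gamma)=hy_\gamma(\bt_\gamma)$,
with $h\in\bT_0$ and $\bt_\gamma$ a unit. Some $w_\beta^2$ with $\beta$ long
inverts $u_\gamma$, and $\psi(w_\beta^2)=1$. So $\psi(u_\gamma)^2=1$. This
makes the three absolute roots above $\gamma$ trivial on $h$, and hence
$h=1$.

Applying $\psi$ to \eqref{eq:ab} now gives $N(\bt_b)=1$ and
$\bt_d=\bt_b^\#$. By the first equality, conjugation by an element of
$\bT_0$ congruent to $1$ makes $\bt_b=1$. Then $\bt_d=1$ as well. Every
short root is conjugate to $b$ or $d$ under the reflections in long roots.
Thus $\psi=\iota$, and $\theta$ is a coboundary.
\end{proof}

\begin{lemma}[The obstruction]\label{lem:obstruction}
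Let $z\in\bG(A)$ commute with $\psi(u_\beta)$ for all $\beta\in\Sigma_b$.
\begin{enumerate}
\item If $\psi=\iota_{\eps,0}$, then $z\equiv y_b(\bt)\pmod\eps$ for some
$\bt$, and $\eps(t_i^2-t_i)=0$ for $i=1,3,4$.
\item Let $(A,\m)$ be local, with $2,x\in\m$ and
$\psi\equiv(1+x\theta_0)\iota\pmod{x\m}$. If $z\in\bG(A,\m)$, then
$z\in\bG(A,\Ann(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:centralizers}, $z=(1+Z)y_b(\bt)$ with
$Z\in V\otimes\eps A$. Commutation with $\psi(u_f)$ reads
\[
 \eps(y_b(\bt)-1)\theta_0(u_f)=(u_f-1)Z.
\]
Pass to $\bar V\otimes\eps A$ and apply \eqref{eq:action} to $\omega$.

(2) Let $I\subseteq\m$ be the level of $z$. By \eqref{eq:congruence}, $z$
commutes with $\bG(A,xA)$ modulo $xI$. So modulo $xI$ it commutes with the
$u_\beta$, $\beta\in\Sigma_b$. Hence $z\equiv y_b(\bt)\pmod{xI}$, and
$I=(t_1,t_3,t_4)$ by Nakayama's lemma. Work modulo $xI\m$, and write
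$z=(1+Z)y_b(\bt)$ with $Z\in V\otimes xI/xI\m$. The commutator of $y_b(\bt)$
with $\psi(u_f)u_f^{-1}$ is $1+\sum xt_i[X_{\alpha_i},\theta_0(u_f)]$.
Commutation of $z$ with $\psi(u_f)$ therefore gives
\[
 \sum_ixt_i[X_{\alpha_i},\theta_0(u_f)]=(u_f-1)Z.
\]
In $\bar V$ one has $[X_{\alpha_i},\omega]=X_{\alpha_i}$. So each $xt_i$
lies in $xI\m$, and $xI=0$ by Nakayama's lemma.
\end{proof}

\section{Isomorphism classification}\label{sec:classification}

To treat all the groups together, fix subgroups
\[
 E_Q(S)\le\cH_S\le G_Q(S),\qquad E_Q(R)\le\cH_R\le G_Q(R),
\]
and an isomorphism $\varphi:\cH_S\to\cH_R$. We normalize $\varphi\iota$
over the residue fields, then over $R$, and then recover the coefficients.

\subsection{The residue kernels}

\begin{lemma}[Extraction]\label{lem:extraction}
Let $M\le G_Q(R)$ be normalized by $E_Q(R)$, and suppose that
$\pi_\n(M)\ne1$ for all maximal ideals $\n$. Then $M$ contains every long
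root group.
\end{lemma}

\begin{proof}
By \eqref{eq:ae} and Weyl transport, $I=\{v\in R_0:y_f(v)\in M\}$ is an
ideal, and it is enough to show that $I\not\subseteq\n$ for every $\n$.

Let $w\in\cT$ represent $-1$. One of $w$ and $u_bw$ lies in $L_\n$, since
$\bar E_\n/L_\n$ has order at most two and is generated by $u_b$. By
Lemma~\ref{lem:local}, some $g\in M$ has this residue. Over $R_{(\n)}$ we
can then write $g=uhwu'$, with $\delta$-fixed $u,u'\in\bU$ and $h\in\bT$.
By dilation, there is $s\in R_0\setminus\n$ such that $u'^{-1}y_a(s)u'$ is
the image of some $z\in\bU(R)^\delta$. Put
\[
 q(\xi)=\bigl[u_a,[gzg^{-1},y_f(\xi)]\bigr]\in\bG(R[\xi]).
\]
The element $z$ commutes with $y_f(\xi)$, and $gzg^{-1}\in Mz$. So
$q(v)\in M$ for all $v\in R_0$.

Over $R_{(\n)}$ one has $gzg^{-1}=uy_{-a}(s')u^{-1}$ for a fixed unit $s'$.
The inner commutator lies in $y_e(\pm s'\xi)\bU_f$, and so
$q(\xi)=y_f(\pm s'\xi)$. Dilation gives $q(s_1\xi)=y_f(s_2\xi)$ over
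$R[\xi]$, with $s_1,s_2\in R_0\setminus\n$. Thus $s_2\in I$.
\end{proof}

We use the Borel--Tits theorem in the following form \cite[8.1]{BT}.
Let $\mathbf H$ be an isotropic, absolutely almost simple, simply connected
group over an infinite field $K$. Let $\mathbf H'$ be a simple adjoint group
over an algebraically closed field $\Omega$. Then a homomorphism from the
root-generated group $\mathbf H(K)^+$ to $\mathbf H'(\Omega)$ with dense
image is induced by an embedding $K\to\Omega$ followed by an isogeny.

\begin{proposition}[The residual frame]\label{prop:residual}
The group $\varphi(E_Q(S))$ contains the long root groups over $R$. For
every maximal ideal $\n$ of $R$, there is a maximal ideal $\p$ of $S$ with
$\ker(\pi_\n\varphi)=\cH_S\cap\ker\pi_\p$. The map $\pi_\n\varphi\iota$ is
normalizable over $R/\n$.
\end{proposition}

\begin{proof}
The level $I$ of $\varphi\iota(\Gamma_l)$ is finitely generated and
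$\rho$-stable. Since $\Gamma_l$ is perfect, $I=I^2$. So $I=iR$ for an
idempotent $i\in R_0$, and $E_Q((1-i)R)$ centralizes
$\varphi\iota(\Gamma_l)$. The centralizer of $\iota(\Gamma_l)$ in $\cH_S$
is abelian by Lemma~\ref{lem:centralizers}. Hence $i=1$, and
$\pi_\n\varphi\iota(\Gamma_l)\ne1$ for all $\n$.

Lemma~\ref{lem:extraction}, applied to the normal subgroup
$\varphi(E_Q(S))$ of $\cH_R$, gives the first assertion. Applied over $S$,
it shows that $\ker(\pi_\n\varphi)$ lies in some $\ker\pi_\p$. Thus the
nonsolvable group $\pi_\p(\cH_S)$ is a quotient of $\pi_\n(\cH_R)$. All
proper quotients of the latter are solvable by Lemma~\ref{lem:local}. So
the kernels agree, and $\varphi$ induces an isomorphism
$\bar\varphi:\pi_\p(\cH_S)\to\pi_\n(\cH_R)$ taking $L_\p$ onto $L_\n$.

Field embeddings, Frobenius maps, and diagram automorphisms of $D_4$ fix
the frame. By Proposition~\ref{prop:descent}, it suffices to express
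$\bar\varphi$ on the frame through these maps, $\sigma$, and conjugation
over an algebraic closure of $R/\n$.

Suppose first that the groups are finite. The simple groups $D_4(q)$,
${}^3D_4(q)$, $G_2(q)'$ are pairwise nonisomorphic. Apart from $G_2(2)'$,
their automorphisms are products of inner, diagonal, field, and graph
automorphisms \cite[Theorems~2.2.10 and~2.5.1]{GLS}. The two models of
${}^3D_4(q)$ given by $\rho$ and $\rho^{-1}$ are exchanged by a diagram
automorphism. In the excepted case, $\bar\varphi$ is an automorphism of
$G_2(2)$ and so is inner. This settles the finite case.

Suppose now that the groups are infinite, and put $K=S_0/(\p\cap S_0)$.
Let $\mathbf H/K$ be the simply connected quasi-split group of type $D_4$
attached to $\p$ in cases (i) and (ii) of Section~\ref{subsec:local}, and
let it be $\bG_2$ in case (iii). The image $D$ of $\mathbf H(K)^+$ in
$L_\p$ is infinite and simple, and it contains the frame. The Zariski
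closure of $\bar\varphi(D)$ is connected and nonsolvable. By the
Borel--Tits theorem, its simple adjoint quotients have the dimension of
$\mathbf H$.

If $\n$ is in case (iii), this closure lies in $\bG_2$. So it equals
$\bG_2$, and $\p$ is in case (iii) too. The converse holds by symmetry. If
neither ideal is in case (iii), then $\bar\varphi(D)=L_\n$ is dense in
$\bG$. In both situations $\bar\varphi|_D$ comes from a field embedding and
an isogeny. Isogenies in these types are composed of central isogenies,
conjugations, diagram automorphisms, Frobenius maps, and $\sigma$.
\end{proof}

\subsection{Normalization over the ring}

\begin{lemma}[Residue field $\F_2$]\label{lem:F2}
Suppose that $S/\p=\F_2$. Let $\Pi$ be the quotient of $E_Q(S)$ by the
normal closure of the root elements with parameters in $J(\p)$. Then the
kernel of $\Pi\to\bar E_\p$ is central.
\end{lemma}

\begin{proof}
If $S/J(\p)=\F_2$, the kernel is trivial by \cite[Theorem~9]{Steinberg}.
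Otherwise $S/J(\p)=\F_2^3$, and $\Pi$ is generated by involutions $x_r$
indexed by the absolute roots. By collection, the subgroup of $\Pi$
attached to any positive system of relative roots embeds in $\bar E_\p$.
So the Chevalley relation for $x_r,x_{r'}$ holds in $\Pi$, unless $r,r'$
lie above opposite relative roots $\pm\gamma$.

In that case, let $r'\ne-r$. Then $r\perp r'$, so $[x_r,x_{r'}]$ is trivial
in $\bar E_\p$. It normalizes the subgroup generated by the root groups
strictly on one side of the line $\mathbb R\gamma$. This subgroup embeds in
$\bar E_\p$, so it is centralized. The two sides together generate $\Pi$ by
\eqref{eq:ab}. Hence these commutators are central. Modulo them, all
defining relations of $D_4(2)$ hold.
\end{proof}

\begin{theorem}[Normalization]\label{thm:normalization}
There are unique $g\in G_Q(R)$ and $\eps,j\in R_0$ such that
$\varphi\iota=\Int(g)\circ\iota_{\eps,j}$. The element $\eps$ is an
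admissible nilpotent.
\end{theorem}

\begin{proof}
Let $(A,\m,k)$ be the Henselization of $R_\n$. By
Proposition~\ref{prop:descent}, the first assertion reduces to
normalizability over $A$. Lift the residual conjugator of
Proposition~\ref{prop:residual} to $\bG(A)$, using smoothness. If
$2\notin\m$, Proposition~\ref{prop:odd} applies.

Let $2\in\m$. By Lemma~\ref{lem:slice} and Proposition~\ref{prop:H1}, some
conjugate $\Psi:\cH_S\to\bG(A)$ of $\varphi$ satisfies
\begin{equation}\label{eq:prepared}
 \Psi\iota\equiv(1+x\theta_0)\iota\pmod{x\m},\qquad x\in\m.
\end{equation}
We may assume that $x\ne0$. We show that $2x=x^2=0$.

By Theorem~\ref{thm:coefficient}, the reduction of $\Psi$ on $E_Q(S)$ is
$\phi_\nu$ for a cubic map $\nu:S\to k^3$. This is a ring homomorphism by
Lemma~\ref{lem:cubic}. Its kernel is $J(\p)$, for $\p$ as in
Proposition~\ref{prop:residual}. Lemma~\ref{lem:obstruction}(1), applied
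over $A/x\m$, gives $\nu(S)\subseteq\F_2^3$. Hence $S/\p=\F_2$.

Put $I=\Ann(x)$. By Lemma~\ref{lem:obstruction}(2) and Weyl transport,
$\Psi(y_\gamma(t))$ is trivial modulo $I$ for short $\gamma$ and
$t\in J(\p)$. For $v\in S_0\cap\p$, the element $z=\Psi(y_f(v))$ is trivial
modulo $\m$, and $z^3$ is trivial modulo $I$ by \eqref{eq:cd}. In a faithful
matrix representation, $1+z+z^2$ is invertible. So $z$ is trivial modulo
$I$. Consequently $\Psi|_{E_Q(S)}$ factors, modulo $I$, through the group
$\Pi$ of Lemma~\ref{lem:F2}.

The elements $u_a,u_e$ of $E_Q(R)$ lie in $\varphi(E_Q(S))$, and
$\varphi^{-1}(u_a^2)\in\ker\pi_\p$. By Lemma~\ref{lem:F2}, the commutator
$[u_a^2,u_e]=y_f(2)$ is trivial over $A/I$. Thus $2\in I$. Next,
$\Psi(u_f^2)$ is trivial modulo $I$, and it equals $y_f(2+x)$ modulo $x\m$
by \eqref{eq:square} and \eqref{eq:prepared}. So $x\in I+x\m$, and
$x\in I$.

Now $xA$ is a square-zero ideal killed by $2$. The map $\Psi\iota$ differs
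from $\iota$ by a cocycle with values in $V\otimes_{\F_2}xA$. By
Proposition~\ref{prop:H1}, this cocycle is cohomologous to
$\theta_0\otimes\eps$ for some $\eps\in xA$. This proves normalizability.

\smallskip\noindent\emph{Admissibility.}
Return to $R$, and conjugate so that $g=1$. The set
\[
 R'=\{t\in R:\eps(t^2-t)=0\}
\]
is a $\rho$-stable subring containing the ideal $I'=\eps R+jR$. Modulo
$I'$, the restriction of $\varphi$ to $E_Q(S)$ is $\phi_\nu$ for a cubic map
$\nu:S\to R/I'$. Lemma~\ref{lem:obstruction}(1), applied over $(1-j)R$,
gives $\nu(S)\subseteq R'/I'$. Hence $\varphi(E_Q(S))\subseteq\bG(R')$.
This subgroup is normal in $\cH_R$ and contains $u_a$. So it contains
$[u_a,y_b(t)]$, whose $c$-coordinate is $t$, for every $t\in R$. Thus
$R'=R$.
\end{proof}

\subsection{The adjoint groups}

\begin{theorem}\label{thm:adjoint}
The isomorphism $\varphi$ maps $E_Q(S)$ onto $E_Q(R)$. Its restriction has
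a unique expression \eqref{eq:main} and determines $\varphi$.
\end{theorem}

\begin{proof}
Take $(g,\eps,j)$ from Theorem~\ref{thm:normalization}. Compose $\varphi$
with $\Theta_\eps^{-1}\Int(g^{-1})$ and replace $R$ by $R_\eps$. The factor
$\Theta_\eps$ is the identity over $jR$, so we may assume that
$\varphi\iota=\iota_{0,j}$. Put $R'=(1-j)R$, $R''=jR$, and
$K=\{t\in R'':T(t)=0\}$.

\smallskip\noindent\emph{The root groups.}
By Lemma~\ref{lem:centralizers}, $y_\gamma(S_\gamma)$ is the centralizer in
$\cH_S$ of the $u_\beta$, $\beta\in\Sigma_\gamma$. Over $R''$, the images of
these elements are indexed by $\Sigma_\gamma^*$, and
\[
 \Sigma_f^*=\Sigma_d\cup\{b,c\},\qquad \Sigma_d^*=\{\pm b,c,d,f\}.
\]
By the same lemma and \eqref{eq:cd}, their centralizers in $G_Q(R'')$ are
$y_d(K)$ and $y_f(R''_0)$. After Weyl transport we obtain
\[
 \varphi(y_a(v))=y_a(\eta v)y_b(\lambda v),\qquad
 \varphi(y_b(t))=y_b(\eta t)y_a(\mu t).
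\]
Here $\eta:S\to R'$ is cubic by Theorem~\ref{thm:coefficient}, the maps
$\lambda,\mu$ are additive and unital, and
\[
 (\eta,\lambda):S_0\to R'_0\times K,\qquad
 (\eta,\mu):S\to R'\times R''_0
\]
are bijections. Apply $\varphi$ to \eqref{eq:ab}, and compare the $e$-,
$c$-, and $d$-coordinates over $R''$:
\[
 \mu(vt)=N(\lambda v)\mu(t),\qquad
 \lambda(vN(t))=\lambda(v)\mu(t),\qquad
 \lambda(v^2N(t))=\lambda(v)^\#\mu(t).
\]
The signs are found by taking $v=t=1$. In particular,
$\lambda(v^2)=\lambda(v)^\#$. Both this element and $\lambda(v)$ have trace
zero, so $\lambda(v^2)=\lambda(v)^2$ by \eqref{eq:identities}. Since $2$ is
invertible in $R''$, the map $\lambda$ is a ring homomorphism.

Let $i\in S_0$ be the idempotent with $\eta(i)=0$ and $\lambda(i)=j$, and
put $S''=iS$. Then $\eta$ vanishes on $S''$, and $\mu$ vanishes on $(1-i)S$.
So $\eta:(1-i)S\to R'$ is a cubic isomorphism, while
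$\lambda:S''_0\to K$ and $\mu=\lambda N:S''\to R''_0$ are bijective.

\smallskip\noindent\emph{The idempotent is admissible.}
In characteristic three, $T(t)=0$ implies $T(t^2)=2(t-\rho t)^2$. Hence
$\rho$ is trivial on any reduced pair of characteristic three with $T=0$.

Over $R''$, the map $\varphi$ takes the root groups at $c,d$ to the
commuting root groups at $e,f$. So $T=0$ on $S''$ by \eqref{eq:cd}, and
$N(t)=t^3$ by \eqref{eq:identities}. As $\mu$ is injective, $S''$ is
reduced. Thus $S''=S''_0$.

The $\rho$-stable subring $K\simeq S''$ is reduced as well, so $\rho$ is
trivial on it. On $R''$ one has $T=(\rho-1)^2$ and $(\rho-1)R''\subseteq K$.
Therefore $T=0$ and $K=R''$. It follows that $\lambda:S''\to R''$ is a ring
isomorphism, and $\rho$ is trivial on $R''$. Cubing is bijective on $R''$
because $\mu(t)=\lambda(t)^3$ is bijective. So $j$ is admissible.

The maps $\varphi$ and $\sigma_j\phi_{(\eta,\lambda)}$ agree on
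$\iota(\Gamma)$ and on the simple root groups, hence on $E_Q(S)$. This gives
\eqref{eq:main}, since $\sigma_j$ and $\Theta_\eps$ act on different direct
factors. In any such expression the frame determines $(g,\eps,j)$ by
Proposition~\ref{prop:descent}, and a short root group then determines the
cubic isomorphism. Finally, $E_Q(S)$ is normal in $\cH_S$ with trivial
centralizer, so the restriction determines $\varphi$.
\end{proof}

Together with Section~\ref{sec:factors}, this proves Theorem~\ref{thm:A}.

\subsection{The full groups and the simply connected form}

For $r\in R^\times$ and $v\in R_0^\times$, let $h(r,v)\in\bT(R)^\delta$ be
the point on which $\alpha_4,\alpha_2$ take the values $r,v$. These are all
the fixed points of the torus. The point $h(r,v)$ multiplies the parameters
of $y_{\pm b}$ and $y_{\pm a}$ by $r^{\pm1}$ and $v^{\pm1}$.

\begin{proposition}[Extension]\label{prop:extension}
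If $\eta:S\to R$ is a multiplicative cubic isomorphism, then $\phi_\eta$ is
induced by isomorphisms of the groups $G_Q$, $E_P$, and $G_P$.
\end{proposition}

\begin{proof}
\emph{The group $G_Q$.}
The root groups at $\pm a,\pm b$ generate $E_Q$. Hence
\[
 \phi_\eta\Int(h(r,v))=\Int(h(\eta r,\eta v))\phi_\eta,
\]
and the same holds over every localization $S_s$, $s\in S_0$. Let
$g\in G_Q(S)$. By Lemma~\ref{lem:local}, $g$ lies in
$E_Q(S_s)\bT(S_s)^\delta$ for a family of elements $s$ generating the unit
ideal. For each of them there is $g'_s\in G_Q(R_{\eta s})$ with
$\phi_\eta\Int(g)=\Int(g'_s)\phi_\eta$ on $E_Q(S_s)$. The frame has trivial
centralizer, so these points are unique and glue to $g'\in G_Q(R)$. The map
$g\mapsto g'$ is a homomorphism extending $\phi_\eta$, and $\eta^{-1}$ gives
its inverse.

\smallskip\noindent\emph{The group $E_P$.}
Consider a root word that is trivial in $E_P(S)$, and let $g\in E_P(R)$ be
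the word obtained by substitution. By Theorem~\ref{thm:coefficient}, $g$ is
central. We show that $g=1$.

In the vector representation put $z(t)=t\be_4+\rho^2(t)\be_{-4}$. The
element $y_b(t)$ fixes $\be_1,\be_{-2},\be_3$, and
\begin{align*}
 \be_2&\mapsto\be_2+\rho(t)\be_1,&
 \be_{-3}&\mapsto\be_{-3}-z(t)-\rho(t^\#)\be_3,\\
 \be_{-1}&\mapsto\be_{-1}-\rho(t)\be_{-2},&
 z(u)&\mapsto z(u)+\rho(t\times u)\be_3.
\end{align*}
For $t=\pm1$, the element $y_{-b}(-t)$ is given by the same formulas with
$\be_i$ and $\be_{-i}$ exchanged for $i\le3$. The elements $y_{\pm a}(v)$
fix $z(u)$ and have coefficients $\pm v=\pm\rho(v)$. Let
$M\subset S^8\times R^8$ be generated additively by
\[
 (\rho(r)\be_i,\ \rho(\eta r)\be_i),\qquad
 (\rho(r)z(u),\ \rho(\eta r)z(\eta u))\qquad(|i|\le3,\ r,u\in S).
\]
As $\eta$ is multiplicative, $M$ is stable under the pairs
$(y_\gamma(t),y_\gamma(\eta t))$ just considered. By Weyl transport it is
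stable under all such pairs. Thus $(\be_1,g\be_1)\in M$.

In any element of $M$, the two $\be_1$-coordinates correspond under
$\rho\eta\rho^{-1}$. So the scalar by which $g$ acts is $1$. The kernel of
the vector representation meets its $\tau$-translate trivially, and $g$ is
$\delta$-fixed. Hence $g=1$. Substitution is therefore well defined on
$E_P$, and so is its inverse.

\smallskip\noindent\emph{The group $G_P$.}
By Lemma~\ref{lem:local}, an element of $G_P(S)$ is elementary over the
members of a covering family $S_s$. Substitution commutes with localization,
so the local images glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) For $G_Q$ this is Theorem~\ref{thm:adjoint}. For $F=E_P$ or $G_P$, the
image of $F(R)$ in $G_Q(R)$ contains $E_Q(R)$ and is centerless. So it is
the quotient of $F(R)$ by its center, and the same theorem applies.

Part (2) follows from Section~\ref{sec:factors} and
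Propositions~\ref{prop:normal} and~\ref{prop:extension}. Part (4) follows
from Lemma~\ref{lem:cubic} and (2). In (3) we may remove the factors
$\Int(g)$ and $\sigma_j$. Let $\Phi:F(S)\to F(R)$ induce
$\Theta_\eps\phi_\eta$.

\smallskip\noindent\emph{The condition on $\eps$.}
Let $F=E_P$ or $G_P$, and put
$\tilde V=\operatorname{Lie}(\bG_P)\otimes\F_2$. This space maps onto $\g'$.
The subspace $(u_f-1)\tilde V$ is spanned by $H_f$ and the parts of degree
one and two. By Proposition~\ref{prop:H1}, $\theta_0(u_f)$ has a lift
$\tilde\omega$ congruent to $H_a+\sum(X_{\alpha_i}+X_{-\alpha_i})$ modulo
this subspace.

The groups $y_b(S)$ and $\langle u_f\rangle$ commute in $E_P(S)$. Hence, for
every $t\in R$, any lifts of $\Theta_\eps(y_b(t))$ and $\Theta_\eps(u_f)$ to
$\bG_P(R)$ commute. By \eqref{eq:theta} we may take the lifts
$(1+Z)y_b(t)$ and $(1+\eps\tilde\omega)u_f$, with
$Z\in\tilde V\otimes\eps R$. This gives
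$\eps(y_b(t)-1)\tilde\omega=(u_f-1)Z$. The Cartan component on the left is
\[
 \eps\bigl(tH_{\alpha_4}+\rho(t)H_{\alpha_1}+\rho^2(t)H_{\alpha_3}\bigr).
\]
On the right it is a multiple of
$H_f=H_{\alpha_1}+H_{\alpha_3}+H_{\alpha_4}$. The simple coroots are
independent in $\tilde V$, so $\eps t=\eps\rho(t)$.

\smallskip\noindent\emph{The condition on $\eta$.}
We may now remove $\Theta_\eps$ as well. By Lemma~\ref{lem:cubic}, $\eta$ is
semilinear over the subring generated by $S_0$ and the squares. By
hypothesis, the units span $S$ over this subring. So it suffices to show
that $\eta$ is multiplicative on units.

Let $F=G_Q$ and $r\in S^\times$. The elements $\Phi(h(r,1))$ and
$h(\eta r,1)$ act in the same way on $u_{\pm a},u_{\pm b}$, so they are
equal. Their action on $y_b(\eta t)$ gives $\eta(rt)=\eta(r)\eta(t)$.

Let $F=E_P$ or $G_P$, and write
$\Phi(y_\gamma(t))=\zeta_\gamma(t)y_\gamma(\eta t)$. The $\zeta_\gamma$ are
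homomorphisms into the center, a group of exponent two which we write
additively. By \eqref{eq:ae} and Weyl transport, they vanish for long roots
and equal a single map $\zeta$ for short roots. Relations \eqref{eq:ab} and
\eqref{eq:cb} give
\[
 \zeta(vt)=\zeta(vt^\#),\qquad \zeta(t\times u)=0.
\]
By the first equality, $S_0$ is Boolean modulo the ideal
$I=\{v\in S_0:\zeta(S_0v)=0\}$. By the second and \eqref{eq:identities},
$\zeta(t)=\zeta(T(t))$ and $\zeta(t^2u)=\zeta(T(tu)T(t))$. For a unit $r$,
take $t=r$ and $u=vr^{-2}$ with $v\in S_0$. This gives
$T(r^{-1})T(r)\equiv1\pmod I$. The only unit of a Boolean ring is $1$, so
$\zeta(r)=\zeta(T(r))=\zeta(1)$. By \eqref{eq:h}, we get
$\Phi(h_b(r))=h_b(\eta r)$. In the simply connected form, $h_b$ is an
injective homomorphism on the units. So $\eta$ is multiplicative on them.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the three ways in which coefficient maps behave differently
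once $2$ or $3$ is not invertible.

\begin{example}[A change of addition]\label{ex:nonstandard}
For $R=\F_2[\eps]/(\eps^2)$ one has $1\oplus1=\eps$, so $R_\eps\simeq\Z/4$.
Thus $\Theta_\eps$ identifies the groups $G_2$, and the adjoint groups
$D_4$, over these two rings.

For an automorphism, take $A=\Z[\xi]/(4,2\xi,\xi^2)$. Its maximal ideal $\m$
has square zero and $\F_2$-basis $2,\xi$. Lemma~\ref{lem:section} alone gives
\[
 \bG(A)\simeq(\g_{\F_2}\otimes\m)\rtimes\bG(\F_2),\qquad
 \bG_2(A)\simeq(\g_{\F_2}^\tau\otimes\m)\rtimes\bG_2(\F_2).
\]
Hence $\GL(\m)\simeq S_3$ acts on both groups. An element that moves $2$
does not preserve the congruence subgroup of level $2A$. Conjugations by
group elements, ring automorphisms, and diagram automorphisms all preserve
that subgroup, and the centers are trivial. The ring $A$ contains $1/3$ and
is generated by its units. So \cite[Theorem~1]{BV}, and
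\cite[Theorem~1]{Bunina} in type $D_4$, need an additional hypothesis.
Theorem~\ref{thm:A} gives exactly six pairs $(\eps,\eta)$ for $A$, and
therefore $\operatorname{Out}(G_2(A))\simeq S_3$.
\end{example}

\begin{example}[A change of multiplication]
Let $\kappa\in\F_4$ have order three. Put
\[
 S=\F_4[x,y]/(x^2,y^2),\qquad R=\F_4[x,y,z]/(x,y,z)^2,
\]
with $\F_4$-linear operators $\rho(x)=\kappa x$, $\rho(y)=\kappa y$,
$\rho(z)=\kappa^2z$. Both fixed rings equal $\F_4$. In both pairs,
$(v+m)^\#=v^2+vm$ for $v\in\F_4$ and $m$ in the maximal ideal. So the linear
map fixing $1,x,y$ and sending $xy$ to $z$ is a cubic isomorphism, and
$E_Q(S)\simeq E_Q(R)$. The rings are not isomorphic, and they have no nonzero
admissible nilpotents. By Theorem~\ref{thm:B}, $G_Q(S)\not\simeq G_Q(R)$ and
$G_P(S)\not\simeq G_P(R)$.
\end{example}

\begin{example}[The trace does not suffice]
Let $R=\F_3\oplus M$, where $M=\F_3^2$ has square zero and $\rho$ acts on $M$
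by a unipotent Jordan block. Then $T=0$ and $t^\#=t^2$. Every element of
$\GL(M)$ gives a trace-preserving ring automorphism. Only those that
stabilize the line $M^\rho$ preserve $R_0$, so only those induce
substitutions.
\end{example}

\end{document}
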